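\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\title{Rank and matchings have the same large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any graph and let $p\le 1/2$. We show that the adjacency rank of the random subgraph $G_p$ and twice its fractional matching number have the same lower tail, up to a factor $\exp(o(p\,e(G)))$, as soon as the expected average degree tends to infinity. This follows from an upper bound, with sharp leading term, for the probability that a symmetric or rectangular matrix with independent entries has small rank. The distributions of the entries and the positions of the random entries are arbitrary.
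\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A large block of zeros forces a matrix to have small rank. We prove that, for matrices with independent entries, no route to small rank is substantially more likely than planting such a block.

A \emph{barrier} is a pair $(I,S)$ of disjoint subsets of $[n]$. Its \emph{order} is $n-|I|+|S|$, and we write $P(I,S)$ for the set of pairs $\{i,j\}$ with $i\in I$ and $j\in[n]\setminus(S\cup\{i\})$. If a symmetric matrix vanishes on the diagonal and on $P(I,S)$, then the rows indexed by $I$ are supported on $S$, so its rank is at most the order of the barrier. Given weights $\ell_{ij}\ge0$ on the pairs in $[n]$ and an integer $r\ge0$, put
\[
W=\sum_{i<j}\ell_{ij},\qquad \kappa(r)=\min\Big\{\sum_{\{i,j\}\in P(I,S)}\ell_{ij}\;:\;(I,S)\text{ has order at most }r\Big\}.
\]

\begin{theorem}\label{thm:main}
For all $\eps,L>0$ there is $C>0$ with the following property. Let $A=(a_{ij})$ be a random real symmetric $n\times n$ matrix with deterministic diagonal and independent entries above the diagonal. Suppose that $\sup_x\PP[a_{ij}=x]\le e^{-\ell_{ij}}$ for $i<j$, where $\ell_{ij}\in[0,L]$. Then for every $r\ge0$,
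\[
\PP[\rank(A)\le r]\le\exp\big(-\kappa(r)+\eps W+Cn\big).
\]
\end{theorem}

There are no moment, regularity or expansion assumptions. Entries of weight zero may be arbitrary constants. If the diagonal vanishes and $\PP[a_{ij}=0]=e^{-\ell_{ij}}$ for all $i<j$, then the probability in question is at least $e^{-\kappa(r)}$. In that case, for bounded weights with $W/n\to\infty$, we obtain
\[
\log\PP[\rank(A)\le r]=-\kappa(r)+o(W)\qquad\text{uniformly in }r.
\]
Without symmetry, the barriers become the zero blocks of K\H{o}nig's theorem.

\begin{corollary}\label{cor:rect}
For all $\eps,L>0$ there is $C>0$ with the following property. Let $M=(m_{ij})$ be a real $m\times n$ matrix with independent entries, where $\sup_x\PP[m_{ij}=x]\le e^{-\ell_{ij}}$ and $\ell_{ij}\in[0,L]$. Then for every $r\ge 0$,
\[
\PP[\rank(M)\le r]\le\exp\Big(\eps\sum_{i,j}\ell_{ij}+C(m+n)\Big)\cdot\max_{\substack{R\subseteq[m],\,T\subseteq[n]\\ |R|+|T|\ge m+n-r}}\ \prod_{i\in R,\,j\in T}e^{-\ell_{ij}}.
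\]
\end{corollary}

For a graph $G$, let $\rank(G)$ be the real rank of its adjacency matrix and let $\nu^*(G)$ be its fractional matching number. By the fractional Tutte--Berge formula \cite[Section~2.2]{SU}, $2\nu^*(G)$ is the least order of a barrier $(I,S)$ for which $P(I,S)$ contains no edge of $G$. In particular $\rank(G)\le2\nu^*(G)$. The gap can be large: a complete bipartite graph has rank $2$. It is nevertheless invisible in the large deviations of the subgraph $G_p$, which keeps each edge independently with probability $p$.

\begin{corollary}\label{cor:graph}
For every $\eps>0$ there is $C>0$ such that for every graph $G$ on $n$ vertices, every $p\in(0,1/2]$ and every $r\ge0$,
\[
\PP[2\nu^*(G_p)\le r]\le\PP[\rank(G_p)\le r]\le e^{\eps p\,e(G)+Cn}\cdot\PP[2\nu^*(G_p)\le r].
\]
\end{corollary}

When $p$ stays away from $1/2$, we can also describe the conditioned graph.

\begin{theorem}\label{thm:stability}
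For all $p_0\in(0,1/2)$ and $\zeta>0$ there are $c,C>0$ with the following property. Let $G$ be a graph on $n$ vertices, let $p\in(0,p_0]$, and condition on $\rank(G_p)\le r$. With conditional probability at least $1-e^{-cp\,e(G)+Cn}$, one can delete at most $\zeta p\,e(G)$ edges from $G_p$ to obtain a graph with $2\nu^*\le r$.
\end{theorem}

Here are two examples. First, let $M$ be an $n\times n$ matrix with independent Bernoulli$(p)$ entries on the edges of \emph{any} $d$-regular bipartite graph, and zeros elsewhere. If $|R|+|T|\ge n+k$, then $R\times T$ contains at least $d|R|-d(n-|T|)\ge dk$ edges, and $k$ full rows contain exactly $dk$. So for $p\le1/2$ and $pd\to\infty$,
\[
\PP[\rank(M)\le n-k]=(1-p)^{dk+o(dn)}.
\]
Second, let $G=K_n$ and $r=n-k$. For $|S|=|I|-k$, the size of $P(I,S)$ is a concave function of $|I|\in[k,(n+k)/2]$, and larger sets $I$ do not help. So for $p\le1/2$, $np\to\infty$ and fixed $\alpha\in(0,1)$,
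\[
\PP[\rank(G(n,p))\le(1-\alpha)n]=(1-p)^{(\min\{\alpha-\alpha^2/2,\ (1+\alpha)^2/8\}+o(1))n^2}.
\]
At $\alpha=1/5$ the cheapest barrier changes from $\alpha n$ isolated vertices to an independent set of size $(1+\alpha)n/2$.

Our results concern deviations on the scale of the total weight $W$, which in these examples means corank proportional to $n$. They give no information when $\kappa(r)$ is below the error term, and in particular they say nothing about the singularity probability.

\subsection{History}
Let $M$ be a uniformly random $n\times n$ sign matrix. Koml\'os \cite{Kom} initiated the study of its singularity probability, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} gave the first exponential bound. Tikhomirov \cite{Tik} found the rate $(1/2+o(1))^n$, and Hu, Song and Wu \cite{HSW} recently obtained the asymptotic $(2+o(1))n^22^{-n}$. For symmetric sign matrices, the work of Costello, Tao and Vu \cite{CTV} led to an exponential bound by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, and to the sharp rate in a preprint of OpenAI \cite{OAI}.

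For corank $k$, Rudelson \cite{Rud} proved the bound $e^{-cnk}$ when $k=O(\sqrt n)$. Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} proved it for all $k$, and conjectured that the truth is $(1/2+o(1))^{nk}$. Their theorem was extended by Polavarapu \cite{Pol} to independent entries with atoms uniformly bounded away from $1$. The symmetric analogue is due to Liang, Yu and Yu \cite{LYY}, following Han \cite{Han}. None of these results identifies the constant $c$. The sharp constant was found by Jain, Sah and Sawhney \cite{JSS} for fixed $k$, and by Song and Wang \cite{SW} for $k=o(\sqrt{\log n})$. For sign matrices, Corollary~\ref{cor:rect} gives the bound $2^{-nk+o(n^2)}$, which confirms the conjecture of \cite{HKSS} for $k=\Omega(n)$. It does not settle that conjecture for all $k$.

All of these works assume that every off-diagonal entry has a constant amount of randomness. For sparse Erd\H{o}s--R\'enyi graphs, the \emph{typical} rank is known to be governed by combinatorial obstructions related to matchings; see \cite{CV,BLS,GKSS}. Corollary~\ref{cor:graph} is a counterpart for rare events and arbitrary host graphs.

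\subsection{Proof ideas}
We first write each entry as a mixture of uniform distributions on small sets. This turns Theorem~\ref{thm:main} into a deterministic statement (Proposition~\ref{prop:code}): a matrix of rank at most $r$ can be recovered from a short code and its entries outside a barrier of order at most $r$. Since this statement holds for every pattern of variable entries, sparse distributions need no separate treatment.

To build the code, we repeatedly delete a vertex whose column lies in an affine space determined by the remaining principal submatrix. If that space offers few possibilities for the column, we record which one occurs. If it offers many, it contains a large part that is cheap to describe, and we record that part instead. This makes further vertices deletable, much as the auxiliary vectors do in \cite{KKS,HKSS}. The main new point is an invariant, involving a pair of orthogonal subspaces, which lets us combine such descriptions over different neighbourhoods. It ensures that the deleted vertices end up forming a barrier of nearly the right order.

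The cheap descriptions come from a container lemma for linear sections of a product set (Lemma~\ref{lem:container}). This lemma is closely related to, and was suggested by, the results on robust subsets and on subspaces of low height in \cite[Sections~3 and~4]{OAI}. We give a short direct proof with the tools used there, namely submodularity of heights and the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}. This is the only place where characteristic zero matters. Some such input is needed, since a uniform matrix over $\mathbf F_2$ has corank $k$ with probability of order $2^{-k^2}$.

\section{Reduction to a coding statement}\label{sec:reduction}

The following proposition contains all of the linear algebra.

\begin{proposition}\label{prop:code}
For every $\eps>0$ and integer $q\ge2$ there is $C>0$ with the following property. Let $\Omega_{ij}=\Omega_{ji}\subseteq\R$, for $i,j\in[n]$, be nonempty sets of size at most $q$, with $|\Omega_{ii}|=1$. Let $G$ be the graph of pairs $\{i,j\}$ with $|\Omega_{ij}|\ge2$, and let $r\ge0$ be an integer. Then the symmetric matrices with $a_{ij}\in\Omega_{ij}$ and rank at most $r$ can be partitioned into at most $e^{\eps e(G)+Cn}$ classes, such that each class has a barrier $(I,S)$ of order at most $r$ for which any two matrices in the class that agree outside $P(I,S)$ are equal.
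\end{proposition}

We prove Proposition~\ref{prop:code} in Section~\ref{sec:code}. Here we deduce the results of the introduction, beginning with a form of systematic sampling.

\begin{fact}\label{fact:mix}
Let $\xi$ be a real random variable with $\sup_x\PP[\xi=x]\le\beta$, where $0<\beta\le1$. Then the law of $\xi$ is that of a uniform element of a random finite set $\Omega\subseteq\R$ satisfying
\[
|\Omega|\le\lceil1/\beta\rceil,\qquad\E\big[|\Omega|^{-1}\big]=\beta,\qquad\PP[|\Omega|\ge2]\le2(1-\beta).
\]
\end{fact}

\begin{proof}
Write $\xi=f(u)$, where $u$ is uniform on $(0,1)$ and $f$ is nondecreasing. Given the residue $z\in[0,\beta)$ of $u$ modulo $\beta$, the variable $u$ is uniform on $(z+\beta\Z)\cap(0,1)$. Let $\Omega$ be the image of this set under $f$. The level sets of $f$ are intervals of length at most $\beta$, so $f$ is injective on $(z+\beta\Z)\cap(0,1)$ for almost every $z$. Thus $z$ has density $|\Omega|$ on $[0,\beta)$, which gives $\E[|\Omega|^{-1}]=\beta$. The size bound is clear, and the last bound follows from $\mathbf 1_{|\Omega|\ge2}\le2(1-|\Omega|^{-1})$.
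\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps'>0$ so that $s=e^{\eps'}-1$ satisfies $2e^Ls\le\eps$. Apply Fact~\ref{fact:mix} independently to each entry above the diagonal, with $\beta=e^{-\ell_{ij}}$, and condition on the resulting sets $\Omega_{ij}$. Now apply Proposition~\ref{prop:code} with $\eps'$ and $q=\lceil e^L\rceil$. A class with barrier $(I,S)$ has conditional probability at most $\prod_{P(I,S)}|\Omega_{ij}|^{-1}$. Therefore
\[
\PP[\rank(A)\le r]\le e^{Cn}\sum_{(I,S)}\E\Big[e^{\eps'e(G)}\prod_{\{i,j\}\in P(I,S)}|\Omega_{ij}|^{-1}\Big],
\]
where the sum runs over the at most $3^n$ barriers of order at most $r$.

The expectation factors over pairs. A pair of weight $\ell$ is an edge of $G$ with probability at most $2(1-e^{-\ell})\le2\ell$. So a pair outside $P(I,S)$ contributes at most $1+2s\ell\le e^{\eps\ell}$. A pair in $P(I,S)$ contributes at most
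\[
e^{-\ell}+s\ell\le e^{-\ell}(1+e^Ls\ell)\le e^{-\ell+\eps\ell}.
\]
Each term of the sum is thus at most $e^{-\kappa(r)+\eps W}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Apply Theorem~\ref{thm:main} to $A=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$, which has rank $2\rank(M)$, giving weight zero to the two diagonal blocks. Let $(I,S)$ be a barrier of order at most $2r$. Split $I=I_1\cup I_2$ and $S=S_1\cup S_2$ into row and column indices of $M$. Both blocks $I_1\times([n]\setminus S_2)$ and $([m]\setminus S_1)\times I_2$ lie in $P(I,S)$. Their four side lengths sum to $m+n+|I|-|S|\ge2(m+n-r)$. Hence one of them is a block $R\times T$ with $|R|+|T|\ge m+n-r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
The first inequality follows from $\rank\le2\nu^*$. For the second, give the edges of $G$ weight $-\log(1-p)\le2p$ and all other pairs weight zero. The fractional Tutte--Berge formula gives $e^{-\kappa(r)}\le\PP[2\nu^*(G_p)\le r]$. Now apply Theorem~\ref{thm:main} with $\eps/2$ and $L=\log2$.
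\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $s=p/p_0$ and $\lambda=p_0/(1-p_0)<1$. Generate $G_p$ by first sampling $G'=G_s$, and then keeping each edge of $G'$ with probability $p_0$. Let $\mathcal B$ be the event that $\rank(G_p)\le r$ and that, for every barrier of order at most $r$, the set $P(I,S)$ contains more than $\zeta p\,e(G)$ edges of $G_p$. By the fractional Tutte--Berge formula, it suffices to bound $\PP[\mathcal B]/\PP[\rank(G_p)\le r]$.

Condition on $G'$, and apply Proposition~\ref{prop:code} with $\Omega_{ij}=\{0,1\}$ on the edges of $G'$ and $\Omega_{ij}=\{0\}$ elsewhere. For a class with barrier $(I,S)$, the conditional probability that $G_p$ lies in the class and $\mathcal B$ holds is at most $(1-p_0)^{|E(G')\cap P(I,S)|}\lambda^{\zeta p\,e(G)}$.

Multiply by $e^{\eps e(G')+Cn}$, sum over barriers, and average over $G'$. An edge of $G$ outside $P(I,S)$ contributes a factor $1+s(e^\eps-1)$. An edge in $P(I,S)$ contributes
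\[
1-s+se^\eps(1-p_0)=1-p+s(1-p_0)(e^\eps-1)\le(1-p)\big(1+s(e^\eps-1)\big).
\]
Since $(1-p)^{|E(G)\cap P(I,S)|}\le\PP[\rank(G_p)\le r]$, we obtain
\[
\PP[\mathcal B]\le3^ne^{Cn}\exp\Big(\Big(\frac{e^\eps-1}{p_0}-\zeta\log\frac1\lambda\Big)p\,e(G)\Big)\cdot\PP[\rank(G_p)\le r].
\]
The theorem follows on taking $\eps$ small in terms of $p_0$ and $\zeta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:code}}\label{sec:code}

We use two lemmas. The first is the container lemma, whose proof occupies Section~\ref{sec:container}.

\begin{lemma}\label{lem:container}
For every $\delta>0$ and integer $q\ge2$ there is $d_0$ with the following property. Let $d\ge d_0$, and let $\Omega_1,\dots,\Omega_d\subseteq\R$ have size at most $q$. Then there is a family $\mathcal C$ of at most $e^{\delta d^2}$ subspaces of $\R^d$ such that for every subspace $V\subseteq\R^d$, some $U\in\mathcal C$ satisfies:
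\begin{enumerate}
\item[(a)] $\dim(V+U)\le\dim V+\delta d$;
\item[(b)] for every $t\in\R^d$, the set $(t+V)\cap(\Omega_1\times\dots\times\Omega_d)$ meets at most $e^{\delta d}$ cosets of $U$.
\end{enumerate}
\end{lemma}

We call such a $U$ a \emph{container} for $V$, and fix once and for all a rule for choosing it.

The second lemma is an uncrossing inequality. Let $A$ be a symmetric $n\times n$ matrix. For $X\subseteq[n]$, let $A_X$ be the principal submatrix on $X$. For subspaces $Y,B\subseteq\R^X$, define
\[
\psi(X,Y,B)=|X|-\dim Y+\dim B,\qquad\theta(X,Y,B)=|X|-\dim Y+\dim(A_XY+B).
\]
Orthogonal complements are taken in $\R^X$.

\begin{lemma}\label{lem:uncross}
Replacing $(Y,B)$ by $(Y\cap B^\perp,\,B\cap Y^\perp)$ does not change $\psi$ and does not increase $\theta$.
\end{lemma}

We prove Lemma~\ref{lem:uncross} at the end of this section.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
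We may assume that $1\le r\le n$. Indeed, for $r=0$ there is at most one matrix and we use the barrier $([n],\emptyset)$, while $r>n$ follows from $r=n$. Fix $\eta\in(0,1/10)$, small in terms of $\eps$ and $q$. Put $\delta=\eta^3$, and take $d_0$ from Lemma~\ref{lem:container}. Let $H$ be the set of vertices whose degree in $G$ exceeds
\[
\Delta=\frac{2e(G)}{\eta r},
\]
so that $|H|\le\eta r$.

Let $A$ be one of the matrices to be classified. We run an algorithm whose state is a triple $(X,Y,B)$, where $X\subseteq[n]\setminus H$ and $Y,B$ are mutually orthogonal subspaces of $\R^X$. We regard $\R^X$ as a coordinate subspace of $\R^n$. To a state we attach the space
\[
N=\{y\in Y:A_Xy\in B\}.
\]
By the definitions and the rank--nullity theorem,
\begin{equation}\label{eq:state}
\psi\le\theta,\qquad\dim N=|X|+\dim B-\theta.
\end{equation}
Initially $X=[n]\setminus H$, $Y=\R^X$ and $B=\{0\}$, so $\psi=0$ and $\theta=\rank(A_X)\le r$.

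The algorithm works in rounds. If $\dim N\le\eta|X|$ at the start of a round, it stops. Otherwise it visits the vertices $v\in X$ in increasing order. If every vector in the current space $N$ vanishes at $v$, then $v$ is \emph{skipped}. If not, $v$ is \emph{deleted}, as follows. Let $X'=X\setminus\{v\}$, let $\pi:\R^X\to\R^{X'}$ be the coordinate projection, and put
\[
Y_0=\{y\in Y:y_v=0\},\qquad B_0=\pi(B),\qquad V=A_{X'}Y_0+B_0.
\]
Let $\Gamma$ be the set of neighbours of $v$ in $X'$, and let $d=|\Gamma|\le\Delta$. If $d\ge d_0$, let $U\subseteq\R^\Gamma$ be the container for $V\cap\R^\Gamma$ with respect to the sets $(\Omega_{vj})_{j\in\Gamma}$, and put $g=\dim(B_0+U)-\dim B_0$. There are two kinds of deletion.
\begin{itemize}
\item If $d<d_0$ or $g\le\eta d$, the deletion is \emph{plain}, and the new state is $(X',Y_0,B_0)$.
\item Otherwise it is \emph{enlarging}, and the new state is $(X',\ Y_0\cap U^\perp,\ (B_0+U)\cap Y_0^\perp)$.
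\end{itemize}

Since $Y\perp B$, we have $Y_0\perp B_0$. Hence in both cases the two new spaces are orthogonal, and the new space $B$ contains $B_0$. Some vector of $Y$ is nonzero at $v$, so $\dim Y_0=\dim Y-1$ and the coordinate vector $e_v$ is not in $B$. Thus
\begin{equation}\label{eq:inject}
\text{at each deletion, $\pi$ maps the old space $B$ injectively into the new one.}
\end{equation}

\begin{claim}\label{clm:theta}
At all times $\theta\le r/(1-\eta^2)$. The sum of $d$ over all enlarging deletions is at most $2r/\eta$.
\end{claim}

\begin{claim}\label{clm:length}
The algorithm stops after at most $n/\eta$ visits in total.
\end{claim}

Let $(X_*,Y_*,B_*)$ be the final state. By a fixed rule, choose $S_*\subseteq X_*$ of size $\dim B_*$ such that the coordinate projection $B_*\to\R^{S_*}$ is injective. The next claim says that a plain deletion removes little information beyond the entries indexed by $S_*$.

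\begin{claim}\label{clm:list}
Consider a plain deletion of a vertex $v$, with $d\ge d_0$. The column $(a_{jv})_{j\in X'}$ belongs to a list of at most $e^{\delta d}q^{\eta d}$ vectors, which is determined by $v$, the state before the deletion, the set $S_*$, the matrix $A_{X'}$ and the entries $(a_{jv})_{j\in S_*}$.
\end{claim}

We finish the proof assuming these claims. Let $I$ be the set of deleted vertices and let $S=S_*\cup H$. By \eqref{eq:state}, the stopping rule and Claim~\ref{clm:theta},
\[
|X_*|+\dim B_*\le\frac{r}{1-\eta^2}+\eta|X_*|,
\]
so $|X_*|+\dim B_*\le r/((1-\eta)(1-\eta^2))\le(1+2\eta)r$. The barrier $(I,S)$ therefore has order
\[
|X_*|+\dim B_*+2|H|\le(1+4\eta)r.
\]

We now correct the order. Let $T=[n]\setminus I$, so that the order is $|T|+|S|\le2|T|$. If it exceeds $r$, then the excess $m$ satisfies $m\le4\eta r\le8\eta|T|$. Move the $m$ vertices of $T$ of smallest degree in $G$ into $I$, removing them from $S$ where necessary and breaking ties by index. This gives a barrier $(I',S')$ of order at most $r$. If there is no excess, let $(I',S')=(I,S)$. Every pair in $P(I',S')\setminus P(I,S)$ contains a moved vertex, and the moved vertices meet at most $8\eta\cdot2e(G)=16\eta\,e(G)$ edges of $G$.

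The \emph{code} of $A$ consists of the following data:
\begin{enumerate}
\item[(i)] the word listing, for each visit, whether it was a skip, a plain deletion or an enlarging deletion;
\item[(ii)] the container $U$ used at each enlarging deletion;
\item[(iii)] the entries $(a_{jv})_{j\in\Gamma}$ at each deletion which is enlarging or has $d<d_0$;
\item[(iv)] at every other deletion, the lexicographic position of the column in the list from Claim~\ref{clm:list};
\item[(v)] the entries of $A$ on the edges of $G$ that meet a moved vertex.
\end{enumerate}
Our classes are the sets of matrices with a given code.

Items (i) and (ii) determine the entire sequence of states, because the update rule uses only $v$ and, at an enlarging deletion, $U$. So they also determine $S_*$, $(I,S)$ and $(I',S')$. Suppose that we know the code and the entries of $A$ outside $P(I',S')$. Using (v), and the fact that entries on non-edges are constants, we know all entries outside $P(I,S)$. These include $A_{X_*}$ and all entries in the rows indexed by $S_*\cup H$. We now restore the deleted vertices in reverse order. When $v$ is reached, $A_{X'}$ is known, and the column of $v$ is recovered from (iii), or from (iv) and Claim~\ref{clm:list}. This recovers $A$. So $(I',S')$ has the required property for the class.

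It remains to count the codes. By Claim~\ref{clm:length} there are at most $3^{n/\eta+1}$ words (i). A word determines the sets $X'$ and $\Gamma$ at each deletion. The sum of $d$ over all deletions is at most $e(G)$. Given a word that occurs, Claim~\ref{clm:theta} shows that the logarithms of the numbers of choices for (ii), (iii), (iv) and (v) are at most
\[
\delta\Delta\cdot\frac{2r}{\eta}=4\eta\,e(G),\qquad\Big(\frac{2r}{\eta}+d_0n\Big)\log q,\qquad(\delta+\eta\log q)\,e(G),\qquad16\eta\,e(G)\log q,
\]
respectively. As $r\le n$ and $\eta$ is small, the total number of codes is at most $e^{\eps e(G)+Cn}$.
\end{proof}

We now prove the three claims.

\begin{proof}[Proof of Claim~\ref{clm:theta}]
Passing from $(X,Y,B)$ to $(X',Y_0,B_0)$ changes neither $|X|-\dim Y$ nor $\dim B$, so it does not change $\psi$. It does not increase $\theta$, since $V=\pi(A_XY_0+B)\subseteq\pi(A_XY+B)$.

An enlarging deletion continues with two further operations. First, $B_0$ is replaced by $B_0+U$. This increases $\psi$ by $g>\eta d$. By Lemma~\ref{lem:container}(a), it increases $\theta$ by
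\[
\dim(V+U)-\dim V\le\dim\big((V\cap\R^\Gamma)+U\big)-\dim(V\cap\R^\Gamma)\le\delta d.
\]
Second, the operation of Lemma~\ref{lem:uncross} is applied to $(Y_0,B_0+U)$. Because $Y_0\perp B_0$, the result is exactly the new state.

Let $\Sigma$ be the sum of $d$ over the enlarging deletions so far. We have shown that $\eta\Sigma\le\psi\le\theta\le r+\delta\Sigma$. Since $\delta=\eta^3$, this gives $\theta\le r+\eta^2\theta$. Thus $\theta\le r/(1-\eta^2)$ and $\Sigma\le2r/\eta$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:length}]
The space $Y$, viewed inside $\R^n$, only shrinks. Consider a round which starts with $N=N_{\mathrm{start}}$ and ends with $Y=Y_{\mathrm{end}}$, and let $y\in N_{\mathrm{start}}\cap Y_{\mathrm{end}}$. Then $y$ vanishes at every vertex deleted in the round. At each such deletion, $A_Xy\in B$ implies $A_{X'}y=\pi(A_Xy)\in B_0$. Hence $y$ lies in the current space $N$ throughout the round, so it also vanishes at every skipped vertex. Therefore $y=0$.

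It follows that during the round $\dim Y$ drops by at least $\dim N_{\mathrm{start}}$. This is more than $\eta$ times the number of visits in the round. Since $\dim Y\le n$ initially, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:list}]
Write $a=(a_{jv})_{j\in X'}$. Since $v$ was not skipped, there is $y\in Y$ with $y_v=1$ and $A_Xy\in B$. Applying $\pi$ gives $a+A_{X'}\pi(y)\in B_0$. Thus $a$ lies in
\[
\mathcal A=\{b-A_{X'}\pi(z):b\in B_0,\ z\in Y,\ z_v=1\}.
\]
This is a translate of $V$, and it is determined by $v$, the state and $A_{X'}$. Our list consists of the vectors in $\mathcal A\cap\prod_{j\in X'}\Omega_{vj}$ which agree with $a$ on $S_*$.

Any two vectors in the list agree outside $\Gamma$, so they differ by an element of $V\cap\R^\Gamma$. By Lemma~\ref{lem:container}(b), the list meets at most $e^{\delta d}$ cosets of $U$. Two of its vectors in the same coset differ by an element of
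\[
U'=\{u\in U:u_j=0\text{ for all }j\in S_*\}.
\]
By \eqref{eq:inject} and the choice of $S_*$, the projection $B_0\to\R^{S_*}$ is injective. So $U'\cap B_0=\{0\}$, and $\dim U'\le g\le\eta d$. A point in a given coset of $U'$ is determined by a suitable set of $\dim U'$ coordinates. Each coset of $U$ therefore contains at most $q^{\eta d}$ vectors of the list.
\end{proof}

The remaining lemma is a consequence of the standard bisubmodularity of matrix rank, whose short proof we include.

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
Both $\dim Y$ and $\dim B$ drop by the rank of the standard inner product on $Y\times B$, so $\psi$ is unchanged.

For subspaces $Y,Z\subseteq\R^X$, let $\rho(Y,Z)$ be the rank of the form $(y,z)\mapsto z^TA_Xy$ on $Y\times Z$. Then $\theta=\psi+\rho(Y,B^\perp)$. Taking $Z=B^\perp$, we have $(B\cap Y^\perp)^\perp=Y+Z$, so we must show that $\rho(Y\cap Z,Y+Z)\le\rho(Y,Z)$.

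Let $K(Y,Z)=\{y\in Y:A_Xy\perp Z\}$, so that $\rho(Y,Z)=\dim Y-\dim K(Y,Z)$. We have
\[
K(Y,Z)\cap K(Z,Y)\subseteq K(Y\cap Z,Y+Z),\qquad K(Y,Z)+K(Z,Y)\subseteq K(Y+Z,Y\cap Z).
\]
Adding dimensions gives
\[
\rho(Y\cap Z,Y+Z)+\rho(Y+Z,Y\cap Z)\le\rho(Y,Z)+\rho(Z,Y).
\]
As $A_X$ is symmetric, $\rho$ is symmetric in its two arguments, and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:container}}\label{sec:container}

We begin with some geometry of numbers. For a subspace $K\subseteq\Q^D$, let $h(K)$ be the logarithm of the covolume of $K\cap\Z^D$ in its real span, with $h(\{0\})=0$. For $K\subseteq K'$, let $\Lambda(K'/K)$ be the orthogonal projection of $K'\cap\Z^D$ onto $K^\perp$. The following properties are standard; see \cite{SV} for (b), or \cite[Section~3]{OAI} for proofs of the height and determinant formulas.

\begin{fact}\label{fact:height}
\leavevmode
\begin{enumerate}
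\item[(a)] We have $h\ge0$, and only finitely many subspaces of $\Q^D$ have $h$ below any given bound.
\item[(b)] For all $K,K'$ we have $h(K\cap K')+h(K+K')\le h(K)+h(K')$.
\item[(c)] The lattice $\Lambda(K'/K)$ has rank $\dim K'-\dim K$ and covolume $e^{h(K')-h(K)}$. Each of its sublattices has finite index in $\Lambda(K''/K)$ for some $K\subseteq K''\subseteq K'$.
\end{enumerate}
\end{fact}

We also use the reverse Minkowski theorem \cite[Theorem~1.2]{RS}, in rescaled form.

\begin{theorem}[Regev and Stephens-Davidowitz]\label{thm:RM}
Let $\Lambda$ be a lattice of rank at most $D$, and let $\sigma>0$. Suppose that every sublattice $\Lambda'\subseteq\Lambda$ has covolume at least $\sigma^{\rank\Lambda'}$. Put $\tau=10(\log D+2)$. Then $\sum_{x\in\Lambda}\exp(-\pi\tau^2\|x\|^2/\sigma^2)\le3/2$. In particular, for every $R>0$, at most $\frac32\exp(\pi\tau^2R^2/\sigma^2)$ points of $\Lambda$ have norm at most $R$.
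\end{theorem}

The main case of Lemma~\ref{lem:container} is that of the Boolean cube.

\begin{lemma}\label{lem:cube}
Let $\gamma>0$, and let $D$ be sufficiently large in terms of $\gamma$. There is a family of at most $e^{\gamma D^2}$ subspaces of $\Q^D$ such that for every subspace $V\subseteq\Q^D$, some member $U$ satisfies $\dim(V+U)\le\dim V+\gamma D$, and for every $t\in\Q^D$ the set $(t+V)\cap\{0,1\}^D$ meets at most $e^{\gamma D}$ cosets of $U$.
\end{lemma}

\begin{proof}
Put $b=2\log\log D$ and $a=b/\gamma$, and define
\[
F(K)=h(K)+a\dim K.
\]
This function is submodular by Fact~\ref{fact:height}(b). Call $K$ \emph{closed} if $F(K')\ge F(K)$ for all $K'\supseteq K$. The zero space is closed. For each $K$, fix a subspace $\cl(K)$ which minimises $F$ among the subspaces containing $K$, and which has the largest dimension among such minimisers. It exists by Fact~\ref{fact:height}(a), and it is closed. We claim that
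\begin{equation}\label{eq:closure}
K\subseteq\cl(K')\quad\Longrightarrow\quad\cl(K)\subseteq\cl(K').
\end{equation}
Indeed, $\cl(K)\cap\cl(K')$ contains $K$, so its $F$-value is at least $F(\cl(K))$. Submodularity then gives $F(\cl(K)+\cl(K'))\le F(\cl(K'))$. By the maximality of its dimension, $\cl(K')$ contains $\cl(K)$.

Now fix $V$. Let $V_0$ minimise $h(K)-b\dim K$ among the subspaces $K\subseteq V$. Comparison with the zero space gives $h(V_0)\le bD$. By Fact~\ref{fact:height}(c), the lattice $\Lambda(V/V_0)$ satisfies the hypothesis of Theorem~\ref{thm:RM} with $\sigma=e^b=(\log D)^2$. Vectors in $\{-1,0,1\}^D$ have norm at most $\sqrt D$, so
\begin{equation}\label{eq:cosets}
V\cap\{-1,0,1\}^D\text{ meets at most }\exp\big(O(D/\log^2D)\big)\le e^{\gamma D}\text{ cosets of }V_0.
\end{equation}
Let $V_1=\cl(V_0)$. From $F(V_1)\le F(V_0)$ and $h(V_1)\ge0$ we get
\begin{equation}\label{eq:V1}
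\dim V_1-\dim V_0\le h(V_0)/a\le\gamma D,\qquad F(V_1)\le(a+b)D.
\end{equation}

We build a chain of closed spaces $\{0\}=U_0\subsetneq U_1\subsetneq\cdots$. Given $U_i\subseteq V_1$, we choose a vector $x$ and put $U_{i+1}=\cl(U_i+\Q x)$, according to the following rule.
\begin{itemize}
\item If $\Lambda(V_1/U_i)$ has a nonzero vector of norm at most $D^{1/3}$, let $x$ be such a vector. We call this step \emph{short}.
\item Otherwise, if $V_1\cap\{-1,0,1\}^D$ is not contained in $U_i$, let $x$ be an element of this set outside $U_i$. We call this step \emph{long}.
\item Otherwise, stop and put $U=U_i$.
\end{itemize}
In both kinds of step $x\in V_1\setminus U_i$. So the chain stays inside $V_1$ by \eqref{eq:closure}, and it stops after at most $D$ steps.

The space $U$ has the two required properties. First, $U\subseteq V_1$ and $V_0\subseteq V$, so \eqref{eq:V1} gives $\dim(V+U)\le\dim V+\gamma D$. Second, subtracting one point of $(t+V)\cap\{0,1\}^D$ from all the others and using \eqref{eq:cosets}, we see that this set meets at most $e^{\gamma D}$ cosets of $V_0$. Two of its points in the same coset differ by an element of $V_0\cap\{-1,0,1\}^D\subseteq U$.

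It remains to count the spaces $U$ that can arise as $V$ varies. Each chain is determined by its sequence of vectors $x$. Since $U_i$ is closed, Fact~\ref{fact:height}(c) shows that $\Lambda(\Q^D/U_i)$ satisfies the hypothesis of Theorem~\ref{thm:RM} with $\sigma=e^{-a}$. This lattice does not depend on $V$, and it contains $\Lambda(V_1/U_i)$. So, given $U_i$, the number of possible vectors in a short step is at most
\[
\tfrac32\exp\big(\pi\tau^2D^{2/3}(\log D)^{4/\gamma}\big)\le\exp(D^{3/4}).
\]

A long step has at most $3^D$ possible vectors, and we show that there are few long steps. At such a step, let $s=\dim U_{i+1}-\dim U_i\ge1$. Every nonzero vector of $\Lambda(U_{i+1}/U_i)$ has norm greater than $D^{1/3}$. By Minkowski's first theorem, this lattice has covolume at least $(D^{1/3}/\sqrt s)^s$. Hence either $s>D^{1/3}$, or
\[
F(U_{i+1})-F(U_i)\ge h(U_{i+1})-h(U_i)\ge\tfrac16\log D.
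\]
All the $U_i$ are closed, so $F$ is nondecreasing along the chain and is at most $F(V_1)$. By \eqref{eq:V1}, the number of long steps is at most
\[
D^{2/3}+\frac{6(a+b)D}{\log D}=o(D).
\]
There are at most $2^{D+1}$ patterns of short and long steps. The number of possible spaces $U$ is therefore at most $2^{D+1}\exp(D^{7/4})\,3^{o(D^2)}\le e^{\gamma D^2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
We may enlarge each $\Omega_j$ to a set $\{\omega_{j,1},\dots,\omega_{j,q}\}$ of size $q$. Let $D=qd$, and let $\phi:\Q^D\to\R^d$ be the $\Q$-linear map which sends the coordinate vector indexed by $(j,s)$ to $\omega_{j,s}e_j$. Apply Lemma~\ref{lem:cube} with $\gamma=\delta/q^2$. Let $\mathcal C$ consist of the real spans of the images under $\phi$ of the resulting subspaces, so that $|\mathcal C|\le e^{\delta d^2}$.

Given $V\subseteq\R^d$, let $V'=\phi^{-1}(V)$. Let $U'$ be the space which Lemma~\ref{lem:cube} assigns to $V'$, and let $U$ be the real span of $\phi(U')$. The space $V'+U'$ is spanned by $V'$ and at most $\gamma D\le\delta d$ further vectors. The images of these vectors, together with $V$, span $V+U$. This proves (a).

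Each point of $\Omega_1\times\dots\times\Omega_d$ is the image of a point of $\{0,1\}^D$. The chosen preimages of the points in $t+V$ lie in a single translate of $V'$, so they meet at most $e^{\gamma D}\le e^{\delta d}$ cosets of $U'$. Since $\phi$ maps each coset of $U'$ into a coset of $U$, this proves (b).
\end{proof}

\end{document}
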